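\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}

\title{A short proof of well-posedness of the obstacle problem\\ for stochastic porous media equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and Tang on existence, uniqueness and $L_1$ stability for stochastic porous media equations with an obstacle. All three follow from one estimate between nondegenerate equations, which we bring to bear on an arbitrary solution by freezing its source and noise terms. The proof also gives uniqueness among non-negative distributional solutions.
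\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{MSC2020 subject classifications}: 60H15; 35R60; 35K65.}}

\section{Introduction}

This paper is about pairs $(u,\nu)$, with $\nu\ge0$, that solve
\begin{equation}\label{eq:main}
\begin{cases}
du=\big[\Delta\Phi(u)+F(t,x,u)-\nu\big]dt+\displaystyle\sum_{k=1}^\infty\sigma^k(u)\,dW^k_t\quad\text{on }(0,T)\times\T^d,\\
u\le S,\qquad (S-u)\,\nu=0,\qquad u(0)=\xi.
\end{cases}
\end{equation}
The $W^k$ are independent Wiener processes, the obstacle $S=S(t)$ is an It\^o process, and the model nonlinearity is $\Phi(r)=|r|^{m-1}r$ with $m>1$. One may think of $u$ as the density of a gas in a porous medium, and of $\nu$ as the rate at which gas is withdrawn where the density reaches its ceiling.

Without the obstacle, the monotone operator method in $H^{-1}$ covers affine $\sigma$; see \cite{KR,LR,BDR}. Nonlinear $\sigma$ was treated by entropy solutions in \cite{BVW} and by kinetic solutions in \cite{DHV,GH}. Dareiotis, Gerencs\'er and Gess \cite{DGG} reached all $m>1$ and H\"older continuous $\sigma$. Their proof doubles both time and space. This creates an anticipating stochastic integral, which they control by the $(\star)$-property, a form of the strong entropy condition of Feng and Nualart \cite{FN}.

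For the deterministic porous medium obstacle problem we refer to \cite{BLS}, and for stochastic obstacle problems to \cite{HP,NP,RWZ,DMZ}. Liu and Tang \cite{LT} proved that \eqref{eq:main} is well posed. They construct approximate solutions by Galerkin approximation and stochastic compactness, establish the $(\star)$-property and a comparison principle, and pass to two successive limits. Later work treats conservative noise and space-dependent obstacles, for which $\nu$ is only a measure: Du and Liu \cite{DL} again use the $(\star)$-property, and Liu and Zhang \cite{LZ} use kinetic measures. We do not address those problems.

Our aim is a simpler proof of the theorem of \cite{LT}. The obstruction is that It\^o's formula cannot be applied directly to a solution of the degenerate equation. We therefore compare only solutions of nondegenerate equations. Given a solution $(u,\nu)$ of \eqref{eq:main} and nondegenerate $\Phi_n\to\Phi$, we \emph{freeze} the lower order terms and solve
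\[
dv_n=\big[\Delta\Phi_n(v_n)+F(t,x,u)-\nu\big]dt+\sum_k\sigma^k(u)\,dW^k_t,\qquad v_n(0)=\xi .
\]
The noise cancels in $v_n-u$, so a deterministic argument shows that $v_n\to u$. Consequently $v_n$ satisfies the relations in \eqref{eq:main}, with $\Phi_n$ for $\Phi$, up to errors that vanish in measure. So do the solutions of the penalized equations. One application of It\^o's formula on $\T^d\times\T^d$ compares such sequences, and gives existence, uniqueness and stability together. There is no doubling of time, $(\star)$-property, kinetic measure, tightness argument or comparison principle. We import two standard results, the Krylov--Rozovskii theorem and It\^o's formula for $H^1$-valued processes; both are stated in Section~\ref{sec:approx}.

Several ingredients are borrowed. The penalization and the function used to bound the penalty are those of \cite{LT}. Obtaining the solution as the limit of a Cauchy sequence in $L_1$ follows \cite{DGG}, and the error term involving $\sqrt{\Phi'}$ in the doubling of space goes back to \cite{CG,CP}. The noise is handled as by Yamada and Watanabe \cite{YW}. Proving uniqueness by comparison with viscous approximations is an idea used in \cite{BVW}. The deterministic argument for $v_n\to u$ is Ole\u{\i}nik's uniqueness proof (see \cite[Chapter~5]{V}). Resolvent norms on $H^{-1}$ appear in \cite{BRR}, and absorption of nonlinear noise by the dissipation in $H^{-1}$ in \cite{DGG2}. We know of no earlier use of freezing to avoid the strong entropy condition.

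Section~\ref{sec:form} contains the assumptions and the main theorem. In Section~\ref{sec:approx} we solve and estimate the nondegenerate equations, and in Section~\ref{sec:L1} we prove the $L_1$ estimate. Existence and uniqueness are deduced in Sections~\ref{sec:ex} and~\ref{sec:uni}.

\section{Entropy formulation}\label{sec:form}

The $W^k$ are Wiener processes on a complete filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$. We may take the filtration right-continuous, as this does not change the predictable processes on $(0,T]$. The torus has volume one, $Q_T:=[0,T]\times\T^d$ and $\Omega_T:=\Omega\times[0,T]$. We write $\|\cdot\|_p$ for the norm of $L_p(\T^d)$, $(\cdot,\cdot)$ for the inner product of $L_2(\T^d)$, and $\LL_p$ for the predictable elements of $L_p(\Omega_T\times\T^d)$, with scalar, vector or $l_2$ values. The norm of $l_2$ is $|\cdot|$, and the index $k$ is summed. We abbreviate $F(t,x,u)$ to $F(u)$ and $\int_0^T\int_{\T^d}\cdot\,dx\,dt$ to $\int_{t,x}$, and likewise for other variables. Put
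\[
\br{g}(r):=\int_0^rg(s)\,ds,\qquad \mathcal E:=\{\eta\in C^2(\R):\eta''\ge0,\ \eta''\text{ has compact support}\}.
\]
We often use Vitali's theorem: on a finite measure space, a sequence that is bounded in $L_p$ and converges in measure converges in $L_q$ for $q<p$.

Fix $m>1$, $\kappa\in(0,1/2]$, $K\ge1$ and $N_0\ge0$.

\begin{assumption}\label{as:phi}
$\Phi\in C^1(\R)$ is strictly increasing, $\Phi(0)=0$, and $\zeta:=\sqrt{\Phi'}$ satisfies $\zeta(r)\le K(1+|r|)^{(m-1)/2}$.
\end{assumption}

\begin{assumption}\label{as:xi}
$\xi\ge0$ is $\mathcal F_0$-measurable and $\E\|\xi\|_{m+1}^{m+1}<\infty$.
\end{assumption}

\begin{assumption}\label{as:sigma}
$\sigma:\R\to l_2$ satisfies $\sigma(0)=0$ and $|\sigma(r)-\sigma(s)|\le K(|r-s|^{1/2+\kappa}+|r-s|)$.
\end{assumption}

\begin{assumption}\label{as:F}
$F:Q_T\times\R\to\R$ is measurable, $F(t,x,0)=0$, and
\[
|F(t,x,r)-F(t,y,s)|\le K|x-y|^\kappa+N_0|r-s|.
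\]
\end{assumption}

\begin{assumption}\label{as:S}
$S$ is a non-negative continuous adapted process with $dS=h_S\,dt+\sigma^k(S)\,dW^k_t$, where $h_S\in L_2(\Omega_T)$, $S(0)\in L_2(\Omega)$ and $S(0)\ge\xi$.
\end{assumption}

\begin{rem}
Assumptions \ref{as:xi}--\ref{as:S} are those of \cite{LT}, and Assumption~\ref{as:phi} is weaker than its counterpart there. Indeed, in \cite{LT} the function $\Phi$ is odd, differentiable and strictly increasing, $\zeta(0)\le K$, and $|\zeta'(r)|\le K r^{(m-3)/2}$ for $r>0$. The last bound is integrable at $0$, so $\zeta(0+)$ exists, and it equals $\zeta(0)$ by the mean value theorem for $\Phi$. Hence $\zeta$ is continuous, and integration gives our growth bound with a larger $K$. The lower bounds on $\zeta$ and $\br\zeta$ imposed in \cite{LT} will not be needed.
\end{rem}

Assumption~\ref{as:sigma} implies that $\sigma$ grows at most linearly, so that $\E\sup_tS(t)^2<\infty$, and that
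\begin{equation}\label{eq:sigma}
|\sigma(r)-\sigma(s)|^2\le4K^2\big(|r-s|+|r-s|^2\big),\qquad
|\sigma(r)-\sigma(s)|^2\le4K^2\delta^{1+2\kappa}\ \text{ if }|r-s|\le\delta\le1 .
\end{equation}

\begin{defn}[\cite{LT}]\label{def:sol}
A pair $(u,\nu)$ is an entropy solution of \eqref{eq:main} if the following hold.

(i) $u\in\LL_{m+1}$, $\nu\in\LL_2$ and $\nu\ge0$.

(ii) For every $f\in C_b(\R)$, $\br{\zeta f}(u)\in L_2(\Omega_T;H^1(\T^d))$ and $\nabla\br{\zeta f}(u)=f(u)\nabla\br\zeta(u)$.

(iii) For every $\eta\in\mathcal E$ and $\phi=\varphi\varrho\ge0$ with $\varphi\in C_c^\infty([0,T))$ and $\varrho\in C^\infty(\T^d)$, almost surely
\begin{align}
-\int_{t,x}\eta(u)\partial_t\phi\le{}&\int_x\eta(\xi)\phi(0)+\int_{t,x}\br{\zeta^2\eta'}(u)\Delta\phi+\int_{t,x}\eta'(u)\big(F(u)-\nu\big)\phi\nonumber\\
&+\int_{t,x}\eta''(u)\Big(\frac12|\sigma(u)|^2-|\nabla\br\zeta(u)|^2\Big)\phi+\int_0^T\!\!\int_x\eta'(u)\phi\,\sigma^k(u)\,dW^k_t.\label{eq:entropy}
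\end{align}

(iv) Almost surely, $u\le S$ almost everywhere in $Q_T$ and $\int_{t,x}(u-S)\nu=0$.
\end{defn}

The following is \cite[Theorem 2.11]{LT}, with an explicit constant.

\begin{thm}\label{thm:main}
Under Assumptions \ref{as:phi}--\ref{as:S}, problem \eqref{eq:main} has exactly one entropy solution $(u,\nu)$. If $\tilde\xi$ satisfies the same assumptions as $\xi$, and $(\tilde u,\tilde\nu)$ is the corresponding solution, then
\[
\operatorname*{ess\,sup}_{t\in[0,T]}\E\|u(t)-\tilde u(t)\|_1\le e^{N_0T}\,\E\|\xi-\tilde\xi\|_1 .
\]
\end{thm}

The assumptions are in force from now on. The uniqueness proof uses \eqref{eq:entropy} only through the next two consequences, which are also observed in \cite{LT}.

\begin{prop}\label{prop:weak}
Let $(u,\nu)$ be an entropy solution. Then $u\ge0$, and for every $\phi=\varphi\varrho$ with $\varphi\in C_c^\infty([0,T))$ and $\varrho\in C^\infty(\T^d)$, almost surely
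\begin{equation}\label{eq:weak}
-\int_{t,x}u\,\partial_t\phi=\int_x\xi\phi(0)+\int_{t,x}\Big[\Phi(u)\Delta\phi+\big(F(u)-\nu\big)\phi\Big]+\int_0^T\!\!\int_x\phi\,\sigma^k(u)\,dW^k_t .
\end{equation}
\end{prop}

\begin{proof}
The choices $\eta(r)=\pm r$ give \eqref{eq:weak} for $\varphi,\varrho\ge0$, and linearity removes the sign condition.

For $\delta\le1$ take $\eta\in\mathcal E$ with $\eta=0$ on $[0,\infty)$, $\eta'=-1$ on $(-\infty,-\delta]$ and $\eta''\le2/\delta$. Where $\nu>0$ we have $u=S\ge0$, so $\eta'(u)\nu=0$. Also $\eta(\xi)=0$, $|\eta'(u)F(u)|\le N_0u^-$ and $\eta''(u)|\sigma(u)|^2\le8K^2\delta^{2\kappa}$. Take expectations in \eqref{eq:entropy} with $\phi=e^{-N_0t}\chi(t)$, where $\chi\in C_c^\infty([0,T))$ is non-increasing, and let $\delta\to0$. This gives $\int_0^T|\chi'|e^{-N_0t}\,\E\|u^-(t)\|_1\,dt\le0$ for all such $\chi$, so $u^-=0$.
\end{proof}

\section{Approximation}\label{sec:approx}

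We first state the two imported results. The first is the Lipschitz case of the theorem of Krylov and Rozovskii \cite{KR}, together with their energy identity; see \cite[Theorems 4.2.4 and 4.2.5]{LR}. The coercivity required there follows from \eqref{eq:mono} with $\tilde w=0$ and Young's inequality.

\begin{prop}\label{prop:KR}
Let $V\subset H\subset V^*$ be a Gelfand triple of separable Hilbert spaces. Let $A:\Omega_T\times V\to V^*$ and $B:\Omega_T\times V\to l_2(H)$ be predictable and uniformly Lipschitz on $V$, with $A(0)$ and $B(0)$ square integrable on $\Omega_T$. Suppose that for some $c_0>0$ and $C$,
\begin{equation}\label{eq:mono}
2\langle A(w)-A(\tilde w),w-\tilde w\rangle+\|B(w)-B(\tilde w)\|_{l_2(H)}^2\le-c_0\|w-\tilde w\|_V^2+C\|w-\tilde w\|_H^2 .
\end{equation}
Then $dv=A(v)\,dt+B^k(v)\,dW^k_t$ has a unique solution in $L_2(\Omega_T;V)\cap L_2(\Omega;C([0,T];H))$ for each initial value in $L_2(\Omega,\mathcal F_0;H)$.

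If $z$ belongs to the same class and $dz=a\,dt+g^k\,dW^k_t$, with $a\in L_2(\Omega_T;V^*)$ and $g\in L_2(\Omega_T;l_2(H))$, then
$\E\|z(t)\|_H^2=\E\|z(0)\|_H^2+\E\int_0^t\big(2\langle a,z\rangle+\|g\|_{l_2(H)}^2\big)ds$.
\end{prop}

The second is It\^o's formula. See \cite[Proposition A.1]{DHV} for the formula, which is obtained by mollifying in space, and \cite[Theorem 4.2.5]{LR} for the continuity.

\begin{prop}\label{prop:Ito}
Let $N\ge1$ and let $w\in L_2(\Omega_T;H^1(\T^N))$ satisfy $dw=(\operatorname{div}G+f)\,dt+g^k\,dW^k_t$ in the sense of distributions. Suppose that $G,f,g$ are predictable and square integrable on $\Omega_T\times\T^N$, and that $w(0)\in L_2(\Omega,\mathcal F_0;L_2(\T^N))$. Then $w\in L_2(\Omega;C([0,T];L_2(\T^N)))$, and for $\psi\in C^\infty(\T^N)$ and $\eta\in C^2(\R)$ with $\eta''$ bounded,
\[
d\int\eta(w)\psi=\int\Big[-\nabla\big(\eta'(w)\psi\big)\cdot G+\eta'(w)\psi f+\frac12\eta''(w)\psi|g|^2\Big]dt+\int\eta'(w)\psi g^k\,dW^k_t ,
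\]
where the integrals are over $\T^N$.
\end{prop}

The last term is a martingale: the square root of its quadratic variation is at most a constant times $\sup_t(1+\|w(t)\|_2)\big(\int_0^T\|g\|_2^2\,dt\big)^{1/2}$, which is integrable.

By an \emph{$L_2$-solution} of an equation we mean a distributional solution that belongs to $L_2(\Omega_T;H^1(\T^d))\cap L_2(\Omega;C([0,T];L_2(\T^d)))$. With a suitable norm on $H^{-1}$, nondegenerate equations fall directly under Proposition~\ref{prop:KR}.

\begin{lem}\label{lem:solve}
Let $\Psi\in C^1(\R)$ satisfy $\Psi(0)=0$ and $c\le\Psi'\le1/c$ for some $c>0$. Let $b(\omega,t,x,r)\in\R$ and $\beta(\omega,t,x,r)\in l_2$ be predictable and $L$-Lipschitz in $r$, with $b(\cdot,0),\beta(\cdot,0)\in\LL_2$. Then the equation
\[
dv=\big[\Delta\Psi(v)+b(v)\big]dt+\beta^k(v)\,dW^k_t,\qquad v(0)=\xi,
\]
has an $L_2$-solution.
\end{lem}

\begin{proof}
Fix $\lambda>4L^2/c$ and put $\mathcal R:=(\lambda-\Delta)^{-1}$. Let $V=L_2(\T^d)$, and let $H=H^{-1}(\T^d)$ with norm $\|z\|_H^2=(\mathcal Rz,z)$. Then $V^*=H^{-2}(\T^d)$ with $\langle a,z\rangle=(\mathcal Ra,z)$. Moreover $\|z\|_H^2\le\lambda^{-1}\|z\|_2^2$ and $\|\mathcal Rz\|_2^2\le\lambda^{-1}\|z\|_H^2$.

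For $w,\tilde w\in V$ put $z=w-\tilde w$ and $Y=\Psi(w)-\Psi(\tilde w)$. As $\mathcal R\Delta=\lambda\mathcal R-I$,
\begin{equation}\label{eq:diss}
2\langle\Delta Y,z\rangle=-2(Y,z)+2\lambda(Y,\mathcal Rz)\le-c\|z\|_2^2+\lambda c^{-3}\|z\|_H^2 .
\end{equation}
The other terms satisfy
\[
2\langle b(w)-b(\tilde w),z\rangle+\|\beta(w)-\beta(\tilde w)\|_{l_2(H)}^2\le\frac{2L^2}{\lambda}\|z\|_2^2+\|z\|_H^2\le\frac c2\|z\|_2^2+\|z\|_H^2 .
\]
So Proposition~\ref{prop:KR} applies to $A=\Delta\Psi+b$ and $B=\beta$, and gives a solution $v\in\LL_2$.

Put $f=b(v)$ and $g=\beta(v)$, both in $\LL_2$, and write $D_hw:=w(\cdot+h)-w$. Fourier series show that $\|D_hw\|_H\le|h|\,\|w\|_2$. The energy identity for $D_hv$, together with \eqref{eq:diss} for the pair $v(\cdot+h)$, $v$, gives
\[
\E\|D_hv(t)\|_H^2+c\,\E\int_0^t\|D_hv\|_2^2\,ds\le|h|^2\Big(\E\|\xi\|_2^2+\|f\|_{\LL_2}^2+\|g\|_{\LL_2}^2\Big)+C\,\E\int_0^t\|D_hv\|_H^2\,ds .
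\]
By Gr\"onwall's inequality $\|D_hv\|_{\LL_2}\le C|h|$, so $v\in L_2(\Omega_T;H^1(\T^d))$. Proposition~\ref{prop:Ito}, with $G=\nabla\Psi(v)$, gives the continuity in $L_2(\T^d)$.
\end{proof}

Define $\zeta_n:=n^{-1}+\zeta\wedge n$ and $\Phi_n:=\br{\zeta_n^2}$. Let $\sigma_n$ be the piecewise linear interpolation of $\sigma$ at the points of $n^{-1}\mathbb Z$. Then $\sigma_n$ is Lipschitz, and
\begin{equation}\label{eq:coef}
\zeta_n\to\zeta\ \text{ locally uniformly},\qquad\zeta_n(r)\le2K(1+|r|)^{\frac{m-1}2},\qquad|\sigma_n-\sigma|\le2Kn^{-1/2}.
\end{equation}
Lemma~\ref{lem:solve} provides an $L_2$-solution $u_n$ of the penalized equation
\begin{equation}\label{eq:pen}
du_n=\big[\Delta\Phi_n(u_n)+F(u_n)-\nu_n\big]dt+\sigma_n^k(u_n)\,dW^k_t,\qquad\nu_n:=n(u_n-S)^+,\qquad u_n(0)=\xi .
\end{equation}

\begin{lem}\label{lem:apriori}
The sequence $u_n$ is bounded in $\LL_{m+1}$, and $\nabla\br{\zeta_n}(u_n)$ and $\nu_n$ are bounded in $\LL_2$.
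\end{lem}

\begin{proof}
For $R\ge1$ define $\eta$ by $\eta(0)=\eta'(0)=0$ and $\eta''(r)=(1+|r|\wedge R)^{m-1}$. We have $|r\eta'(r)|\le r^2\eta''(r)$ and $\eta(r)\ge\frac18r^2\eta''(r/2)\ge2^{-m-2}r^2\eta''(r)$. Hence
\[
|r\eta'(r)|+(1+r^2)\eta''(r)\le C(1+\eta(r)),
\]
with $C$ independent of $R$. Since $S\ge0$, we have $\eta'(u_n)\nu_n\ge0$. As $\eta''\ge1$, It\^o's formula with $\psi=1$ gives
\[
\E\int_x\eta(u_n(t))+\E\int_0^t\|\nabla\br{\zeta_n}(u_n)\|_2^2\,ds\le C\big(1+\E\|\xi\|_{m+1}^{m+1}\big)+C\,\E\int_0^t\!\int_x\eta(u_n)\,ds ,
\]
with $C$ independent of $n$ and $R$. Gr\"onwall's inequality and $R\to\infty$ prove the first two bounds.

Next apply It\^o's formula to $w=u_n-S$, with $\eta(0)=\eta'(0)=0$ and $0\le\eta''\le n\mathbf 1_{(0,\infty)}$. The initial term vanishes because $\xi\le S(0)$, and the diffusion term is non-positive because $\nabla w=\nabla u_n$. Letting $\eta''$ increase to $n\mathbf 1_{(0,\infty)}$, so that $\eta'(w)\to\nu_n$, we get
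\[
\E\int_{t,x}\nu_n^2\le\E\int_{t,x}\Big[\nu_n\big(F(u_n)-h_S\big)+\frac n2\mathbf 1_{\{w>0\}}|\sigma_n(u_n)-\sigma(S)|^2\Big].
\]
On $\{w>0\}$ we have $w\le u_n$ and $nw=\nu_n$. By \eqref{eq:sigma} and \eqref{eq:coef}, the second summand is therefore at most $4K^2\big(1+\nu_n(1+|u_n|)\big)$. Thus
\[
\|\nu_n\|_{\LL_2}^2\le C+C\|\nu_n\|_{\LL_2}\big(1+\|u_n\|_{\LL_2}+\|h_S\|_{\LL_2}\big),
\]
which proves the last bound.
\end{proof}

\section{$L_1$ estimate}\label{sec:L1}

\begin{defn}\label{def:approx}
An approximate solution with initial value $\xi$ is a sequence of $L_2$-solutions $v_n$ of equations
\[
dv_n=\big[\Delta\Phi_n(v_n)+f_n-\nu_n\big]dt+g_n^k\,dW^k_t,\qquad v_n(0)=\xi,
\]
in which $f_n$ and $\nu_n\ge0$ are bounded in $\LL_2$, $g_n$ is bounded in $\LL_{m+1}$, and the defect
\[
e_n:=|f_n-F(v_n)|+|g_n-\sigma(v_n)|+(v_n-S)^++\nu_n(S-v_n)^+
\]
tends to zero in measure on $\Omega_T\times\T^d$.
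\end{defn}

By Lemma~\ref{lem:apriori}, the penalized sequence $(u_n)$ is an approximate solution: its defect is at most $2Kn^{-1/2}+\nu_n/n$.

\begin{thm}\label{thm:L1}
Let $(v_n)$ and $(\tilde v_n)$ be approximate solutions with initial values $\xi$ and $\tilde\xi$, and let $(\tilde v_n)$ be bounded in $\LL_{m+1}$. Then
\[
\limsup_{n,l\to\infty}\ \sup_{t\le T}\E\|v_n(t)-\tilde v_l(t)\|_1\le e^{N_0T}\,\E\|\xi-\tilde\xi\|_1 .
\]
\end{thm}

\begin{proof}
Fix $\varsigma,\delta\in(0,1]$. Let $\varrho$ be a smooth probability density on $\T^d$ supported in $\{|x|\le\varsigma\}$, and put
\[
\psi(x,y):=\varrho(x-y),\qquad \mathcal D(a,b):=\E\int_{x,y}\psi\,|a(x)-b(y)| .
\]
Define $\eta$ by $\eta(0)=\eta'(0)=0$ and $\eta''(r)=\frac2\delta(1-|r|/\delta)^+$. Then $|r|-\delta\le\eta(r)\le|r|$, $|\eta'|\le1$ and $\int\eta''=2$. We drop the indices: $v,f,g,\nu,e$ have index $n$ and are evaluated at $(t,x)$, while $\tilde v,\tilde f,\tilde g,\tilde\nu,\tilde e$ have index $l$ and are evaluated at $(t,y)$.

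\emph{Step 1: It\^o's formula.} Put $w:=v-\tilde v$ and $G:=\zeta_n^2(v)\nabla v-\zeta_l^2(\tilde v)\nabla\tilde v$. On $\T^{2d}$,
\[
dw=\big[(\nabla_x+\nabla_y)\cdot G+f-\tilde f-\nu+\tilde\nu\big]dt+(g^k-\tilde g^k)\,dW^k_t .
\]
We have $(\nabla_x+\nabla_y)\psi=0$ and $(\nabla_x+\nabla_y)w=\nabla v-\nabla\tilde v$. So Proposition~\ref{prop:Ito} gives
\begin{equation}\label{eq:double}
\E\int_{x,y}\psi\,\eta(w(t))=\E\int_{x,y}\psi\,\eta(w(0))+\E\int_0^t\!\int_{x,y}\psi\,(I+J)\,ds,
\end{equation}
where
\[
I:=-\eta''(w)(\nabla v-\nabla\tilde v)\cdot G,\qquad J:=\eta'(w)\big(f-\tilde f-\nu+\tilde\nu\big)+\frac12\eta''(w)|g-\tilde g|^2 .
\]

\emph{Step 2: the diffusion term.} The identity $-(p-q)\cdot(a^2p-b^2q)=-|ap-bq|^2+(a-b)^2p\cdot q$ shows that $I\le\gamma(v,\tilde v)\nabla v\cdot\nabla\tilde v$, where
\[
\gamma(a,b):=\eta''(a-b)\big(\zeta_n(a)-\zeta_l(b)\big)^2,\qquad\Gamma(r,s):=\int_0^r\!\!\int_0^s\gamma(a,b)\,db\,da .
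\]
The function $\gamma$ is bounded and continuous. The chain rule in $H^1$ and integration by parts, first in $y$ and then in $x$, give
\[
\int_{x,y}\psi I\le\int_{x,y}\psi\,\gamma(v,\tilde v)\nabla v\cdot\nabla\tilde v=-\int_{x,y}\Delta\varrho(x-y)\,\Gamma(v,\tilde v).
\]
Integrating $\eta''(a-b)$ in $a$ first, we obtain a bound that does not involve $r$:
\[
|\Gamma(r,s)|\le2|s|\sup\big\{(\zeta_n(a)-\zeta_l(b))^2:\ |b|\le|s|,\ |a-b|\le\delta\big\}.
\]
Let $R\ge1$, and let $\omega_R$ be the modulus of continuity of $\zeta$ on $[-R-1,R+1]$. By \eqref{eq:coef}, this bound is at most $2R\,\omega_R(\delta)^2+o(1)$ for $|s|\le R$, and at most $C|s|^{m+1}/R$ for $|s|>R$. Here and below, $o(1)$ refers to $n,l\to\infty$ with $\varsigma,\delta,R$ fixed. Since $(\tilde v_l)$ is bounded in $\LL_{m+1}$, we have, uniformly in $t$,
\begin{equation}\label{eq:I}
\E\int_0^t\!\int_{x,y}\psi I\,ds\le C\|\Delta\varrho\|_1\big(R\,\omega_R(\delta)^2+R^{-1}\big)+o(1),
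\end{equation}
with $C$ independent of $\delta$ and $R$.

\emph{Step 3: source, noise and obstacle.} On the support of $\psi$, Assumption~\ref{as:F} and \eqref{eq:sigma} give
\[
\eta'(w)(f-\tilde f)\le N_0|w|+K\varsigma^\kappa+e+\tilde e,\qquad\frac12\eta''(w)|g-\tilde g|^2\le8K^2\delta^{2\kappa}+\frac2\delta(e+\tilde e)^2 .
\]
Since $S$ does not depend on the space variable, $-\eta'(w)\le\frac2\delta w^-\le\frac2\delta\big[(\tilde v-S)^++(S-v)^+\big]$. This and the symmetric inequality give
\[
-\eta'(w)\nu\le\frac2\delta(\nu\tilde e+e),\qquad\eta'(w)\tilde\nu\le\frac2\delta(\tilde\nu e+\tilde e).
\]
Thus, on the support of $\psi$,
\begin{equation}\label{eq:J}
J\le N_0|w|+K\varsigma^\kappa+8K^2\delta^{2\kappa}+\varepsilon\wedge J^+,\qquad
\varepsilon:=\frac3\delta\big[(1+\tilde\nu)e+(1+\nu)\tilde e+(e+\tilde e)^2\big].
\end{equation}
As $\nu$ and $\tilde\nu$ are bounded in $\LL_2$, $\varepsilon$ tends to zero in measure on $\Omega_T\times\T^{2d}$. For fixed $\delta$, $J$ is bounded in $L_p(\Omega_T\times\T^{2d})$ with $p=2\wedge\frac{m+1}2>1$. By Vitali's theorem, $\E\int_{t,x,y}\psi\,(\varepsilon\wedge J^+)=o(1)$.

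\emph{Step 4: conclusion.} Insert \eqref{eq:I} and \eqref{eq:J} in \eqref{eq:double}, replace $\eta(w)$ by $|w|$ at a cost of $\delta$, and apply Gr\"onwall's inequality. Let $n,l\to\infty$, then $\delta\to0$, then $R\to\infty$. The result is
\begin{equation}\label{eq:D}
\limsup_{n,l\to\infty}\ \sup_{t\le T}\mathcal D\big(v_n(t),\tilde v_l(t)\big)\le e^{N_0T}\big(\mathcal D(\xi,\tilde\xi)+KT\varsigma^\kappa\big).
\end{equation}
This also applies when both sequences are $(\tilde v_n)$, and in particular along $n=l$. By the triangle inequality, $\E\|a-b\|_1\le\mathcal D(a,b)+\mathcal D(b,b)$. Using \eqref{eq:D} twice, we bound the limit superior in the theorem by
\[
e^{N_0T}\big(\mathcal D(\xi,\tilde\xi)+\mathcal D(\tilde\xi,\tilde\xi)+2KT\varsigma^\kappa\big).
\]
As $\varsigma\to0$, this tends to $e^{N_0T}\E\|\xi-\tilde\xi\|_1$ by the continuity of translations in $L_1$.
\end{proof}

\section{Existence of solution}\label{sec:ex}

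\begin{thm}\label{thm:ex}
The solutions $u_n$ of \eqref{eq:pen} converge in $L_\infty(0,T;L_1(\Omega\times\T^d))$ to a limit $u$, and there is $\nu$ such that $(u,\nu)$ is an entropy solution of \eqref{eq:main}.
\end{thm}

\begin{proof}
Theorem~\ref{thm:L1} with $v_n=\tilde v_n=u_n$ says that $(u_n)$ is a Cauchy sequence in this space. By Lemma~\ref{lem:apriori}, its limit $u$ lies in $\LL_{m+1}$, and $u_n\to u$ in $\LL_2$. Along a subsequence, $u_n\to u$ almost everywhere, and $\nu_n\rightharpoonup\nu\ge0$ and $\nabla\br{\zeta_n}(u_n)\rightharpoonup Y$ weakly in $\LL_2$. This gives (i) of Definition~\ref{def:sol}. For every $f\in C_b(\R)$, bounded convergence implies
\begin{equation}\label{eq:prod}
f(u_n)\nu_n\rightharpoonup f(u)\nu,\qquad\nabla\br{\zeta_nf}(u_n)=f(u_n)\nabla\br{\zeta_n}(u_n)\rightharpoonup f(u)Y\qquad\text{in }\LL_2 .
\end{equation}

By \eqref{eq:coef}, the sequence $\br{\zeta_nf}(u_n)$ is bounded in $\LL_2$ and converges almost everywhere to $\br{\zeta f}(u)$. Hence $\br{\zeta f}(u)\in\LL_2$, and its gradient is $f(u)Y$. Taking $f=1$ identifies $Y=\nabla\br\zeta(u)$, which proves (ii).

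By Proposition~\ref{prop:Ito} and the product rule, \eqref{eq:entropy} holds with equality for $(u_n,\nu_n,\zeta_n,\sigma_n)$ in place of $(u,\nu,\zeta,\sigma)$. Multiply this equality by $\mathbf 1_B$, $B\in\mathcal F$, and take expectations. The term containing $\nu_n$ converges by \eqref{eq:prod}, since $\eta'$ is bounded. By \eqref{eq:prod} with $f=\sqrt{\eta''}$ and weak lower semicontinuity,
\[
\E\,\mathbf 1_B\int_{t,x}\eta''(u)|\nabla\br\zeta(u)|^2\phi\le\liminf_{n\to\infty}\E\,\mathbf 1_B\int_{t,x}\eta''(u_n)|\nabla\br{\zeta_n}(u_n)|^2\phi .
\]
The stochastic integrals converge in $L_2(\Omega)$, because $\eta'(u_n)\sigma_n(u_n)\to\eta'(u)\sigma(u)$ in $\LL_2$. The remaining integrands converge almost everywhere and are bounded by $C(1+|u_n|)^m$, so they converge in $\LL_1$. Since $B$ is arbitrary, (iii) follows.

Finally, $(u_n-S)^+=\nu_n/n\to0$ in $\LL_2$, so $u\le S$ and $(S-u_n)^+\to S-u$ in $\LL_2$. Therefore
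\[
\E\int_{t,x}(S-u)\nu=\lim_{n\to\infty}\E\int_{t,x}(S-u_n)^+\nu_n=0 .
\]
The integrand on the left is non-negative, so (iv) holds.
\end{proof}

\section{Uniqueness of solution}\label{sec:uni}

\begin{lem}\label{lem:freeze}
Let $(u,\nu)$ satisfy (i) and (iv) of Definition~\ref{def:sol}, equation \eqref{eq:weak}, and $u\ge0$. Then $u$ is the limit in measure of an approximate solution with initial value $\xi$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:solve}, with $b$ and $\beta$ independent of $r$, gives an $L_2$-solution of
\[
dv_n=\big[\Delta\Phi_n(v_n)+F(u)-\nu\big]dt+\sigma^k(u)\,dW^k_t,\qquad v_n(0)=\xi .
\]
The data $f_n=F(u)$, $\nu_n=\nu$ and $g_n=\sigma(u)$ have the integrability required by Definition~\ref{def:approx}. Since $u\le S$ and $\nu(S-u)=0$, the defect satisfies
\[
e_n\le(N_0+1+\nu)|v_n-u|+|\sigma(v_n)-\sigma(u)| .
\]
So it suffices to prove that $v_n\to u$ in measure.

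It\^o's formula with $\eta(r)=r^2$ and Gr\"onwall's inequality show that $(v_n)$ is bounded in $\LL_2$. Almost surely $0\le u\le\max_tS(t)<\infty$. Hence $w:=v_n-u$ and $Z:=\Phi_n(v_n)-\Phi(u)$ belong to $L_2(Q_T)$ almost surely.

Let $(\theta_j)$ be a real orthonormal basis of $L_2(\T^d)$ with $-\Delta\theta_j=\mu_j\theta_j$, and put $w_j=(w,\theta_j)$ and $Z_j=(Z,\theta_j)$. Test the equation for $v_n$ with $\phi=\varphi\theta_j$ and subtract \eqref{eq:weak}. The initial values, the source terms and the stochastic integrals all cancel, leaving $\int_0^Tw_j\varphi'\,dt=\mu_j\int_0^TZ_j\varphi\,dt$. Using countably many $\varphi$, we deduce that almost surely $w_j(t)=-\mu_j\int_0^tZ_j\,ds$ for all $j$ and almost every $t$. By Parseval's identity,
\[
\int_{t,x}Zw=-\sum_j\frac{\mu_j}2\Big(\int_0^TZ_j\,dt\Big)^2\le0 .
\]
Thus $P_n:=\big(\Phi_n(v_n)-\Phi_n(u)\big)(v_n-u)\ge0$ satisfies
\[
\int_{t,x}P_n\le\|\Phi(u)-\Phi_n(u)\|_{L_2(Q_T)}\,\|v_n-u\|_{L_2(Q_T)} .
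\]
The first factor tends to zero almost surely, because $u$ is pathwise bounded. The second is bounded in $L_2(\Omega)$. So $P_n\to0$ in measure on $\Omega_T\times\T^d$.

For $\epsilon>0$, on the set $\{|v_n-u|\ge\epsilon\}$ we have $P_n\ge\epsilon\min_\pm|\Phi_n(u\pm\epsilon)-\Phi_n(u)|$. As $\Phi$ is strictly increasing, this lower bound converges pointwise to a positive function. The measure of the set therefore tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:ex} gives a solution. Let $(u,\nu)$ be any entropy solution. By Proposition~\ref{prop:weak} and Lemma~\ref{lem:freeze}, $u$ is the limit in measure of an approximate solution $(v_n)$ with initial value $\xi$. Theorem~\ref{thm:L1}, with the penalized sequence $(u_n)$ as $(\tilde v_n)$, gives $v_n-u_n\to0$ in $\LL_1$. Hence $u=\lim u_n$, and $u$ is unique. Equation \eqref{eq:weak} then determines $\int_{t,x}\nu\phi$ almost surely for a countable family of $\phi$ with dense span in $L_2(Q_T)$. So $\nu$ is unique as well.

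For the stability estimate, apply Theorem~\ref{thm:L1} to the penalized sequences starting from $\xi$ and $\tilde\xi$, and pass to the limit by Theorem~\ref{thm:ex}.
\end{proof}

\begin{rem}
The uniqueness argument used only the hypotheses of Lemma~\ref{lem:freeze}. Thus every distributional solution of \eqref{eq:main} with $0\le u\in\LL_{m+1}$ and $0\le\nu\in\LL_2$ is the entropy solution, and conditions (ii) and (iii) of Definition~\ref{def:sol} hold for it automatically.
\end{rem}

\end{document}
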